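\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\bar\rho}

\begin{document}

\title{On Type-I Singularities and a Scaling Invariant Blowup Criterion for the Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a strong solution of the three-dimensional barotropic compressible Navier-Stokes equations, possibly with vacuum, is regular at time $T$ if
$$\dv u\ge-\frac{\kappa}{T-t}\quad\text{or}\quad\rho\le\frac{M}{(T-t)^\kappa},\qquad\kappa<\min\Big\{\frac1\gamma,\kappa_*\Big\}.$$
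Here $\kappa_*$ is an explicit function of the ratio of the viscosities. This gives the exponent $1/\gamma$ conjectured by Lei and Xin whenever $\gamma\kappa_*\ge1$, for instance for all $\gamma\ge1.03$ under Stokes' hypothesis. For spherically symmetric solutions we obtain that exponent for all viscosities and all $\gamma\ge1$. When $\gamma\kappa_*>1$ we prove the stronger, scaling invariant statement that no singularity forms as long as the pressure stays in $L^1_tL^\infty_x$.
\end{abstract}

\section{Introduction}

The motion of a viscous barotropic gas is described by
\begin{equation}\label{CNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=Lu,\\
P=A\rho^\gamma,\qquad Lu=\mu\Delta u+(\lambda+\mu)\nabla\dv u,
\end{cases}
\end{equation}
for a density $\rho\ge0$ and a velocity $u$. We work in $\Omega=\R^3$, or in a bounded smooth domain $\Omega\subset\R^3$ with $u=0$ on $\partial\Omega$. The constants satisfy
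\begin{equation}\label{phys}
A>0,\qquad\gamma\ge1,\qquad\mu>0,\qquad3\lambda+2\mu\ge0.
\end{equation}

Lei and Xin \cite{LX} observed that the equations are invariant under
\begin{equation}\label{scaling}
(\rho,u)(t,x)\longmapsto\big(\delta^{\frac1\gamma}\rho,\ \delta^{\frac{\gamma-1}{2\gamma}}u\big)\big(\delta t,\ \delta^{\frac{\gamma+1}{2\gamma}}x\big),\qquad\delta>0.
\end{equation}
The density of a self-similar singularity would thus grow like $(T-t)^{-1/\gamma}$. For $\lambda<7\mu$, they excluded singularities with $|\dv u|\le\kappa(T-t)^{-1}$, and more generally with $\rho\le M(T-t)^{-\kappa}$, provided that
\begin{equation}\label{LXrange}
\kappa<\min\Big\{\frac1{\gamma+3},\ \frac1{3\gamma},\ \frac{p-3}{p+1}\Big\},
\end{equation}
where $p\in(3,6)$ depends on the viscosities. They conjectured that the right threshold is $1/\gamma$. The purpose of this paper is to reach that threshold in an explicit range of parameters.

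We recall some background. Small perturbations of a constant state are globally smooth \cite{MN}, large data give global weak solutions if $\gamma>3/2$ \cite{Lions,FNP}, and local strong solutions exist even with vacuum \cite{CCK}. For certain $\gamma$, smooth solutions can implode in finite time \cite{MRRS,BCG}. Among the continuation criteria, Huang, Li and Xin \cite{HLX1} proved one in terms of the $L^1_tL^\infty_x$ norm of the deformation tensor. For $\lambda<7\mu$, a bounded density suffices, by Sun, Wang and Zhang \cite{SWZ} and Huang, Li and Xin \cite{HLX2}. Wen and Zhu \cite{WZ} allowed $\lambda<29\mu/3$ and required only that a high Lebesgue norm of $\rho$ stay bounded; see \cite{Has,CY} for related criteria. For densities that are allowed to grow like a power of $(T-t)^{-1}$, we know of no improvement of \eqref{LXrange}. The works \cite{LX,SWZ} are the closest to ours.

Let $D^{k,s}$ denote the homogeneous Sobolev spaces, and let $D^1_0$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$. Fix $q\in(3,6]$ and assume that
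\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad u_0\in D_0^1\cap D^{2,2},\\
\nabla P(\rho_0)-Lu_0=\sqrt{\rho_0}\,g\quad\text{for some }g\in L^2.
\end{gathered}
\end{equation}
By Cho, Choe and Kim \cite{CCK} (see also \cite[Theorem 1.1]{SWZ}), there is a unique local strong solution, with
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T);H^1\cap W^{1,q}),\qquad u\in C([0,T);D^1_0\cap D^{2,2})\cap L^2_{\rm loc}([0,T);D^{2,q}),\\
u_t\in L^2_{\rm loc}([0,T);D_0^1),\qquad\sqrt\rho\,u_t\in L^\infty_{\rm loc}([0,T);L^2).
\end{gathered}
\end{equation}
Throughout, $(\rho,u)$ is such a solution on $[0,T)$ with $T<\infty$. We call it \emph{regular at time $T$} if it extends as a strong solution beyond $T$. By the same result, this is the case if
\begin{equation}\label{crit}
\sup_{0\le t<T}\big(\|\rho\|_{H^1\cap W^{1,q}}+\|\nabla u\|_{L^2}\big)<\infty.
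\end{equation}

The viscosities enter our results through the numbers
\begin{equation}\label{kstar}
c_*=\frac{2(\lambda+\mu)}{\lambda+3\mu+\sqrt{(\lambda+2\mu)^2+\mu^2}},\qquad\theta_*=\sqrt{1-c_*^2},\qquad\kappa_*=\frac{3\theta_*-1}{3-\theta_*}.
\end{equation}
One has $0<c_*<1$ and $\kappa_*<1$. The number $\kappa_*$ is a decreasing function of $\lambda/\mu$, and it is positive when $\lambda/\mu<23.88\ldots$.

\begin{thm}[Exclusion of type I singularities]\label{TypeI}
Assume \eqref{phys} and let
\begin{equation}\label{range}
0<\kappa<\min\Big\{\frac1\gamma,\ \kappa_*\Big\}.
\end{equation}
Then $(\rho,u)$ is regular at time $T$ if one of the following holds for almost all $t$ near $T$ and all $x\in\Omega$:
$$\text{\rm(i)}\quad\dv u(t,x)\ge-\frac\kappa{T-t};\qquad\qquad\text{\rm(ii)}\quad\rho(t,x)\le\frac M{(T-t)^\kappa}\ \text{ for some }M<\infty.$$
\end{thm}

\begin{rem}
The range \eqref{range} is the full conjectured range $\kappa<1/\gamma$ as soon as $\gamma\kappa_*\ge1$. Some values are:
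\begin{center}
\begin{tabular}{l|ccccc}
$\lambda/\mu$ & $-2/3$ & $0$ & $1$ & $2$ & $7$\\\hline
$\kappa_*$ exceeds & $0.972$ & $0.853$ & $0.685$ & $0.560$ & $0.256$\\
$\gamma\kappa_*>1$ if $\gamma$ is at least & $1.03$ & $1.18$ & $1.46$ & $1.79$ & $3.91$
\end{tabular}
\end{center}
The first column is Stokes' hypothesis. The right side of \eqref{LXrange} is at most $\min\{\frac14,\frac1{3\gamma}\}$, so \eqref{range} is strictly larger for every $\gamma$ and every viscosity covered by \cite{LX}. For example, if $\gamma=7/5$ and $\lambda\le0.8\mu$, the threshold rises from at most $5/22$ to $5/7$.
\end{rem}

Theorem \ref{TypeI} is deduced in Section 2 from the next theorem, whose proof occupies Sections 3, 4 and 5.

\begin{thm}\label{main}
Assume \eqref{phys}, and let $\beta\ge\gamma$ satisfy $\beta\kappa_*>1$. Then $(\rho,u)$ is regular at time $T$ if
\begin{equation}\label{hyp}
\int_0^T\|\rho(t)\|_{L^\infty}^\beta\,dt<\infty.
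\end{equation}
In particular, if $\gamma\kappa_*>1$, then $P\in L^1(0,T;L^\infty)$ implies regularity at time $T$.
\end{thm}

The norm of $P$ in $L^1_tL^\infty_x$ is invariant under \eqref{scaling}. Taking $\beta$ large, one also sees that a bounded density implies regularity whenever $\lambda\le23.8\mu$.

In the whole space we can include the endpoint $\kappa=1/\gamma$ with a small constant.

\begin{thm}\label{endpoint}
Let $\Omega=\R^3$, and assume \eqref{phys} and $\gamma\kappa_*>1$. There is $\varepsilon=\varepsilon(\mu,\lambda,A,\gamma)>0$ such that $(\rho,u)$ is regular at time $T$ if
\begin{equation}\label{loghyp}
\limsup_{t\nearrow T}\frac1{|\ln(T-t)|}\int_0^t\|\rho(\tau)\|_{L^\infty}^\gamma\,d\tau<\varepsilon.
\end{equation}
In particular, $\limsup_{t\nearrow T}(T-t)\|\rho(t)\|_{L^\infty}^\gamma\ge\varepsilon$ at any singular time $T$.
\end{thm}

Under spherical symmetry the restriction on the viscosities disappears.

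\begin{thm}\label{radial}
Let $\Omega$ be $\R^3$ or a ball centered at the origin, and let $\rho_0=\rho_0(|x|)$ and $u_0=f_0(|x|)x/|x|$. Then Theorems \ref{TypeI}, \ref{main} and \ref{endpoint} hold with $\kappa_*$ replaced by $1$. Thus every $\kappa<1/\gamma$ is allowed in Theorem \ref{TypeI}, for all parameters satisfying \eqref{phys}.
\end{thm}

Theorems \ref{endpoint} and \ref{radial} are proved in Section 6.

\begin{rem}
We do not prove the conjecture of \cite{LX} in full. Without symmetry, the range $\kappa_*\le\kappa<1/\gamma$ remains open. The number $\kappa_*$ comes only from the $L^p$-dissipativity of $L$ (Lemma \ref{diss}). That property cannot hold for all $p$: Cialdea and Maz'ya \cite{CM} showed that it requires $2\sqrt{p-1}/p\ge(\lambda+\mu)/(\lambda+3\mu)$.

We also do not prove that $1/\gamma$ is optimal for a given $\gamma$. There is, however, the following evidence. For $\frac53<\gamma<1+\frac2{\sqrt3}$ outside a countable set, \cite[Theorem 1.1]{MRRS} provides smooth spherically symmetric solutions of finite energy with $\|\rho\|_{L^\infty}\sim(T-t)^{-\kappa}$ and $\kappa$ arbitrarily close to $2(3-\sqrt3)/(3\gamma-1)$. The product of this number with $\gamma$ tends to $1$ as $\gamma\nearrow1+\frac2{\sqrt3}$.
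\end{rem}

We now describe the proof. In \cite{LX} the pressure is estimated by interpolating between the conserved energy and the bound on $\|\rho\|_{L^\infty}$. Since the energy is supercritical for \eqref{scaling}, this loses a power of $T-t$. We avoid the energy altogether and show instead that
$$\int\rho|u|^p\,dx+\|\rho\|_{L^{m,\infty}}^m,\qquad m=1+\frac{p(\beta-1)}2,$$
together with the mass, obeys a linear Gronwall inequality with coefficient $1+\|\rho\|_{L^\infty}^\beta$ (Proposition \ref{key}). When $\beta=\gamma$ and $p=\frac{3\gamma+1}{\gamma-1}$, both terms are scaling invariant. To control the level sets of $\rho$ we correct $\ln\rho$ by $\dv L^{-1}(\rho u)$, an idea of Vaigant and Kazhikhov \cite{VK}, Lions \cite{Lions} and Desjardins \cite{Des}. The new point is to use a different corrector for each level $k$, retaining only the length scales below $k^{-(\beta+1)/2}$, and to start its evolution at the last time when the density was well below $k$. The remaining steps rest on Hoff's estimate for the material derivative \cite{Hoff} and on the decomposition of the velocity and the logarithmic estimate of \cite{SWZ}. We close Hoff's estimate in a way that also loses nothing with respect to the scaling.

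\section{Preliminaries and Proof of Theorem \ref{TypeI}}

\begin{proof}[Proof of Theorem \ref{TypeI}, assuming Theorem \ref{main}]
Suppose that (i) holds on $(t_1,T)$. Integrating the continuity equation along particle paths gives
$$\rho(t,x)\le\|\rho(t_1)\|_{L^\infty}\Big(\frac{T-t_1}{T-t}\Big)^\kappa,\qquad t_1\le t<T,$$
which is (ii). If (ii) holds, choose $\beta$ with $\max\{\gamma,1/\kappa_*\}<\beta<1/\kappa$. Then \eqref{hyp} holds and Theorem \ref{main} applies.
\end{proof}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. In Sections 2--4, the constants $C$ and those implicit in $\lesssim$ depend only on $\mu,\lambda,A,\gamma,\Omega$ and the exponents involved. Constants called $C_0$ may also depend on the solution and on $T$, but not on $t$.

Let $L^{-1}f\in D_0^1$ be the solution of $Lz=f$. The following standard estimates are stated in \cite[Propositions 2.1, 2.2 and Lemma 2.3]{SWZ}.

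\begin{lem}\label{elliptic}
For $1<s<\infty$,
\begin{equation}\label{CZ}
\|\nabla^2L^{-1}f\|_s\lesssim\|f\|_s,\qquad\|\nabla L^{-1}\dv f\|_s\lesssim\|f\|_s.
\end{equation}
If $\Omega$ is bounded, the left sides may be replaced by the full $W^{2,s}$ and $W^{1,s}$ norms. For $3<s<\infty$,
\begin{equation}\label{logest}
\|\nabla L^{-1}\nabla P\|_\infty\lesssim1+(\|P\|_\infty+\|P\|_2)\ln(e+\|\nabla P\|_s).
\end{equation}
\end{lem}

Next we introduce an averaging operator. Fix $0\le\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$. For $0<\ell\le1$ and $x\in\Omega$ put
$$S_\ell h(x)=\frac{\int_\Omega\eta(\frac{x-y}\ell)h(y)\,dy}{\int_\Omega\eta(\frac{x-y}\ell)\,dy},\qquad\Psi_\ell f=(I-S_\ell)\dv L^{-1}f.$$

\begin{lem}\label{avg}
For $1<s<\infty$ and $0<\ell\le1$,
\begin{equation}\label{Psi}
\|S_\ell h\|_s\lesssim\|h\|_s,\qquad\|\Psi_\ell f\|_s\lesssim\ell\|f\|_s,\qquad\|\nabla\Psi_\ell f\|_s\lesssim\|f\|_s.
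\end{equation}
If $p>2$ and $u\in D_0^1\cap L^\infty$, there is a function $g_\ell\ge0$ such that
\begin{equation}\label{Sdiv}
|S_\ell\dv u|\lesssim\ell^{-1}(|u|+g_\ell),\qquad\|g_\ell\|_p^p\lesssim\ell^2\int|u|^{p-2}|\nabla u|^2dx.
\end{equation}
\end{lem}

\begin{proof}
The denominator in $S_\ell$ is comparable to $\ell^3$. Hence the kernel of $S_\ell$ is supported in $|x-y|\le\ell$ and is $O(\ell^{-3})$, and its gradients in $x$ and $y$ are $O(\ell^{-4})$. This gives the first bound.

Let $h=\dv L^{-1}f$. By Lemma \ref{elliptic}, $h$ has an extension to $\R^3$ with $\|\nabla h\|_{L^s(\R^3)}\lesssim\|f\|_s$. Since $S_\ell1=1$,
$$|h-S_\ell h|(x)+\ell|\nabla S_\ell h|(x)\lesssim\ell^{-3}\int_{|z|<\ell}|h(x+z)-h(x)|\,dz.$$
The $L^s$ norm of the right side is at most $C\ell\|\nabla h\|_{L^s(\R^3)}$, and \eqref{Psi} follows.

Extend $u$ by zero and set $U=|u|^{p/2-1}u$. Integration by parts produces no boundary term, so
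$$|S_\ell\dv u|(x)\lesssim\ell^{-4}\int_{|z|<\ell}|u(x+z)|\,dz.$$
Moreover $|u(x+z)|\le|u(x)|+|U(x+z)-U(x)|^{2/p}$. We may therefore take
$$g_\ell(x)=\ell^{-3}\int_{|z|<\ell}|U(x+z)-U(x)|^{2/p}\,dz,$$
and Minkowski's inequality gives $\|g_\ell\|_p^p\lesssim\ell^2\|\nabla U\|_2^2$.
\end{proof}

The last lemma concerns the bilinear form
$$\mathcal B(u,\varphi)=\int\big(\mu\nabla u:\nabla\varphi+(\lambda+\mu)\dv u\,\dv\varphi\big)dx.$$
The method, which is to subtract a null Lagrangian, is that of Dindo\v s, Li and Pipher \cite[Section 5]{DLP}; see also \cite{CM}. We claim no novelty for the lemma and include the computation in order to have the explicit constant.

\begin{lem}\label{diss}
Let $p>2$ and $1-\frac2p<\theta_*$. There is $c_0=c_0(p,\mu,\lambda)>0$ such that, for all $u\in D_0^1\cap L^\infty$,
\begin{equation}\label{adm}
\mathcal B(u,|u|^{p-2}u)\ge c_0\int|u|^{p-2}|\nabla u|^2dx.
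\end{equation}
\end{lem}

\begin{proof}
Put $\theta=1-\frac2p$, $b=(\lambda+\mu)/\mu$, $c=c_*$ and $h=1-\theta^2$, so that $h>c^2$. Let $U=|u|^{p/2-1}u\in D_0^1$. Then $u=|U|^{-\theta}U$ and $|u|^{p-2}u=|U|^\theta U$, whence
$$\frac1\mu\mathcal B(u,|u|^{p-2}u)=\int_{\{U\ne0\}}\Big(|\nabla U|^2-\theta^2\big|\nabla|U|\big|^2+b(\dv U)^2-b\theta^2\Big(\frac U{|U|}\cdot\nabla|U|\Big)^2\Big)dx.$$
We subtract $c\int\big((\dv U)^2-\tr(\nabla U)^2\big)dx$, which is zero for $U\in D_0^1$. At a given point, choose orthonormal coordinates in which $U/|U|$ is the first basis vector. Write $\xi_{ij}=\partial_jU_i$ and $\Sigma=\xi_{22}+\xi_{33}$. Then $\partial_j|U|=\xi_{1j}$, and the new integrand is
\begin{align*}
&(1+b)h\,\xi_{11}^2+2(b-c)\xi_{11}\Sigma+\frac{1+2b-c}2\,\Sigma^2+\frac{1+c}2(\xi_{22}-\xi_{33})^2\\
&\qquad+\sum_{j=2,3}\big(h\xi_{1j}^2+2c\,\xi_{1j}\xi_{j1}+\xi_{j1}^2\big)+\big(\xi_{23}^2+2c\,\xi_{23}\xi_{32}+\xi_{32}^2\big).
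\end{align*}
The forms in the second line are positive definite because $c^2<h<1$. For the first line we use the identity
$$2(b-c)^2-c^2(1+b)(1+2b-c)=(1+c)\big[(1+b)c^2-2b(b+2)c+2b^2\big].$$
The number $c_*=2b/(b+2+\sqrt{b^2+2b+2})$ is a root of the bracket. Since $h>c^2$, we get $2(b-c)^2<h(1+b)(1+2b-c)$. So the form in $(\xi_{11},\Sigma)$ is positive definite too. The integrand is thus bounded below by a positive multiple of $|\nabla U|^2\ge|u|^{p-2}|\nabla u|^2$.
\end{proof}

Call $p>3$ \emph{admissible} if \eqref{adm} holds for $u=u(t)$, $0\le t<T$, with a constant $c_0(p,\mu,\lambda)>0$. From now on we fix $p$ and $\beta$ such that
\begin{equation}\label{H}
p>3\text{ is admissible},\qquad\beta\ge\gamma,\qquad\beta\ge\beta_0:=\frac{p+1}{p-3}.
\end{equation}
With $\theta=1-\frac2p$ one has $1/\beta_0=(3\theta-1)/(3-\theta)$. Hence, by Lemma \ref{diss}, if $\beta\ge\gamma$ and $\beta\kappa_*>1$, we can choose $p$ so that \eqref{H} holds with $\beta_0<\beta$. The number $\kappa_*$ plays no further role.

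\section{Weighted Energy and Level Set Estimates}

Set
\begin{equation}\label{m}
m=1+\frac{p(\beta-1)}2.
\end{equation}
By \eqref{H}, $m\ge\frac{3(p-1)}{p-3}>3$. We use the notation
\begin{gather*}
\br(t)=\max\{1,\|\rho(t)\|_\infty\},\qquad\Theta(t)=\int_0^t\br^\beta d\tau,\qquad M_0=\int\rho\,dx=\int\rho_0\,dx,\\
Y(t)=\int\rho|u|^pdx,\qquad D(t)=\int|u|^{p-2}|\nabla u|^2dx,\qquad W(t)=\sup_{k>0}k^m\big|\{\rho(t)>k\}\big|,
\end{gather*}
and
$$F(t)=M_0+Y(t)+W(t).$$
The function $\|\rho(t)\|_\infty$ is continuous, and $F$ is lower semicontinuous and locally bounded on $[0,T)$. The layer cake formula gives
\begin{equation}\label{cake}
\int_{\{\rho>k\}}\rho^ndx\lesssim k^{n-m}W\quad(0<n<m),\qquad\int\rho^ndx\lesssim\br^{\,n-m}W\quad(n>m).
\end{equation}
We will also use that $P^s\lesssim\rho+\rho^n$ whenever $s\ge1$ and $n\ge\beta s$. The goal of this section is the following estimate.

\begin{prop}\label{key}
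Under \eqref{H}, for $0\le t<T$,
$$F(t)+\int_0^tD\,d\tau\le CF(0)\,e^{C\Theta(t)}.$$
\end{prop}

We begin with the velocity.

\begin{lem}\label{Ylem}
For $0\le t<T$,
$$\sup_{[0,t]}Y+\int_0^tD\,d\tau\lesssim Y(0)+\int_0^t\br^\beta F\,d\tau.$$
\end{lem}

\begin{proof}
Test the momentum equation with $|u|^{p-2}u$ and use \eqref{adm}:
$$\frac1pY'+c_0D\le\int P\dv(|u|^{p-2}u)\,dx\le\frac{c_0}2D+C\int P^2|u|^{p-2}dx.$$
Since $P^2\lesssim\rho+\rho^{2\beta}$, H\"older's inequality and \eqref{cake} give
$$\int P^2|u|^{p-2}dx\lesssim Y^{1-\frac2p}\Big(M_0+\int\rho^{m+\frac{p\beta}2}dx\Big)^{\frac2p}\lesssim\br^\beta F.$$
It remains to integrate in time.
\end{proof}

For a level $k\ge1$, define
$$\ell=k^{-\frac{\beta+1}2},\qquad\psi_k=\Psi_\ell(\rho u),\qquad\sigma_k=\rho\,e^{\psi_k},\qquad E_k(t)=\{x:\sigma_k(t,x)>k\}.$$
The next lemma shows that $\sigma_k$ is comparable to $\rho$ outside a small set.

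\begin{lem}\label{bad}
For $k\ge1$ and $0\le t<T$,
\begin{equation}\label{bad1}
\big|\{|\psi_k|>1\}\big|\lesssim k^{-m}\big(Y+Y^{\frac2p}W^{1-\frac2p}\big),\qquad\int_{E_k}\rho\,dx\lesssim k^{1-m}F.
\end{equation}
At any time when $\|\rho\|_\infty\le k/e$,
\begin{equation}\label{bad2}
\int_{E_k}\rho\,dx\lesssim k^{1-m}Y.
\end{equation}
\end{lem}

\begin{proof}
Split $\rho u=f_1+f_2$, where $f_1=\rho u\mathbf 1_{\{\rho\le k\}}$. By Chebyshev's inequality and \eqref{Psi},
$$\big|\{|\psi_k|>1\}\big|\lesssim\ell^p\|f_1\|_p^p+\ell^2\|f_2\|_2^2.$$
The first term is at most $\ell^pk^{p-1}Y=k^{-m}Y$. For the second, let $n=\frac{2(p-1)}{p-2}$. Then $n<m$ and $(n-m)(1-\frac2p)=\beta+1-m$, so \eqref{cake} yields
$$\ell^2\|f_2\|_2^2\le k^{-\beta-1}Y^{\frac2p}\Big(\int_{\{\rho>k\}}\rho^ndx\Big)^{1-\frac2p}\lesssim k^{-m}Y^{\frac2p}W^{1-\frac2p}.$$
This proves the first bound in \eqref{bad1}. At a point of $E_k$, either $\rho>k/e$ or $\psi_k>1$. Therefore
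$$\int_{E_k}\rho\,dx\le\int_{\{\rho>k/e\}}\rho\,dx+k\big|\{|\psi_k|>1\}\big|,$$
and the second bound follows from the first and \eqref{cake}. If $\|\rho\|_\infty\le k/e$, then $f_2$ and the integral over $\{\rho>k/e\}$ both vanish, which gives \eqref{bad2}.
\end{proof}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set
$$N_k(t)=\int\rho\,\chi(\sigma_k/k)\,dx\le\int_{E_k}\rho\,dx.$$

\begin{lem}\label{Nlem}
The function $N_k$ is locally absolutely continuous on $[0,T)$. For almost every $t$ such that $1\le k\le e\br(t)$,
$$N_k'\lesssim k^{1-m}\big(\br^\beta F+D\big).$$
\end{lem}

\begin{proof}
Applying $\dv L^{-1}$ to the momentum equation, we find
$$\partial_t\dv L^{-1}(\rho u)=\dv u-\Pi,\qquad\Pi=\dv L^{-1}\dv(\rho u\otimes u+PI).$$
Thus $\partial_t\psi_k=\dv u-S_\ell\dv u-(I-S_\ell)\Pi$. The term $\dv u$ cancels against the continuity equation, and we obtain
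\begin{equation}\label{transport}
(\partial_t+u\cdot\nabla)\sigma_k=\sigma_kR_k,\qquad R_k=u\cdot\nabla\psi_k-(I-S_\ell)\Pi-S_\ell\dv u.
\end{equation}
By \eqref{class} and \eqref{Psi}, on compact time intervals the functions $\rho$ and $\psi_k$ are bounded and have first space-time derivatives in $L^2$. This justifies the chain rule, and
\begin{equation}\label{Nprime}
N_k'=\int\rho\,\chi'(\sigma_k/k)\frac{\sigma_k}kR_k\,dx\lesssim\int_{E_k}\rho|R_k|\,dx.
\end{equation}

We estimate $R_k$ in the spaces $L^s_\rho=L^s(\rho\,dx)$, using $\|h\|_{L^s_\rho}\le\br^{1/s}\|h\|_s$. By \eqref{Psi},
$$\|u\cdot\nabla\psi_k\|_{L_\rho^{p/2}}\lesssim Y^{\frac1p}\br^{\frac1p}\|\rho u\|_p\le\br\,Y^{\frac2p}.$$
Since $\frac{p\beta}2=m+\frac p2-1$, \eqref{cake} gives $\int P^{p/2}dx\lesssim\br^{\,p/2-1}F$. Hence, by \eqref{CZ} and \eqref{Psi},
$$\|(I-S_\ell)\Pi\|_{L_\rho^{p/2}}\lesssim\br^{\frac2p}\big(\|\rho|u|^2\|_{p/2}+\|P\|_{p/2}\big)\lesssim\br\,F^{\frac2p}.$$
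By H\"older's inequality, \eqref{bad1} and $\frac2p(m-1)=\beta-1$, these two terms contribute to \eqref{Nprime} at most
$$C(k^{1-m}F)^{1-\frac2p}\,\br\,F^{\frac2p}=Ck^{1-m}k^{\beta-1}\br\,F\lesssim k^{1-m}\br^\beta F.$$

For the last term, \eqref{Sdiv} gives $\|S_\ell\dv u\|_{L^p_\rho}\lesssim\ell^{-1}(Y+\br\ell^2D)^{1/p}$. Therefore
\begin{align*}
\int_{E_k}\rho|S_\ell\dv u|\,dx
&\lesssim(k^{1-m}F)^{1-\frac1p}\,k^{\frac{\beta+1}2}\big(Y+\br\,k^{-\beta-1}D\big)^{\frac1p}\\
&\lesssim k^{1-m}\Big(k^\beta F+k^{\beta-\frac{\beta+1}p}\br^{\frac1p}F^{1-\frac1p}D^{\frac1p}\Big)\\
&\lesssim k^{1-m}\Big(\br^\beta F+(\br^\beta F)^{1-\frac1p}D^{\frac1p}\Big).
\end{align*}
In the last line we used $k\le e\br$ and $\beta>\frac{\beta+1}p$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $t<T$ and put
$$Q=F(0)+\int_0^t\br^\beta F\,d\tau.$$
By Lemma \ref{Ylem}, $\sup_{[0,t]}Y+\int_0^tD\,d\tau\lesssim Q$. We claim that $W(t)\lesssim Q$ as well.

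Let $k\ge1$ be such that $\|\rho(t)\|_\infty>2ek$. Let $t_0$ be the infimum of all $\tau\in[0,t]$ such that $\|\rho\|_\infty>k/e$ on $[\tau,t]$. Then either $t_0=0$ or $\|\rho(t_0)\|_\infty=k/e$. Using \eqref{bad1} in the first case and \eqref{bad2} in the second, we get
$$N_k(t_0)\lesssim k^{1-m}\big(F(0)+Y(t_0)\big)\lesssim k^{1-m}Q.$$
On $[t_0,t]$ we have $k\le e\br$, so Lemma \ref{Nlem} gives $N_k(t)\lesssim k^{1-m}Q$.

At points where $\rho>2ek$ and $|\psi_k|\le1$, we have $\chi(\sigma_k/k)=1$. Hence, at time $t$,
$$k^m\big|\{\rho>2ek\}\big|\le k^{m-1}N_k+k^m\big|\{|\psi_k|>1\}\big|\lesssim Q+Q^{\frac2p}W^{1-\frac2p}.$$
If $\|\rho(t)\|_\infty\le2ek$, the left side is zero. For the remaining levels $j<2e$ we have $j^m|\{\rho>j\}|\lesssim M_0\le Q$. Taking the supremum over all levels, we obtain $W(t)\lesssim Q+Q^{2/p}W(t)^{1-2/p}$. Since $W(t)$ is finite, the claim follows.

We have shown that
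$$F(t)+\int_0^tD\,d\tau\lesssim F(0)+\int_0^t\br^\beta F\,d\tau,$$
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Estimates for the Effective Viscous Flux}

Write $\dot u=u_t+u\cdot\nabla u$. As in \cite{SWZ}, let
$$v=L^{-1}\nabla P,\qquad w=u-v,\qquad\text{so that}\qquad Lw=\rho\dot u.$$
In the whole space, $(\lambda+2\mu)\dv w$ is the effective viscous flux. Put
$$K(t)=\int\rho|\dot u|^2dx,\qquad J(t)=\|\nabla\dot u\|_2^2.$$
For almost every $t$ we have $\dot u\in D_0^1$. Interpolating between $\|\rho\dot u\|_2\le\br^{1/2}K^{1/2}$ and $\|\rho\dot u\|_6\lesssim\br J^{1/2}$, we obtain
\begin{equation}\label{interp}
\|\nabla^2w\|_s\lesssim\|\rho\dot u\|_s\lesssim\br^{\frac{1+\vartheta}2}K^{\frac{1-\vartheta}2}J^{\frac\vartheta2},\qquad2\le s\le6,\quad\vartheta=\frac32-\frac3s.
\end{equation}

Proposition \ref{key} provides a bound of Serrin type for $w$.

\begin{lem}\label{wlem}
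Under \eqref{H}, for $0\le t<T$,
$$\int_0^t\|w\|_{3p}^p\,d\tau\le C_0\,e^{C\Theta(t)}.$$
\end{lem}

\begin{proof}
Sobolev's inequality for $|u|^{p/2}$ gives $\|u\|_{3p}^p\lesssim D$. With $s=\frac{3p}{p+1}$, Sobolev's inequality and \eqref{CZ} give $\|v\|_{3p}\lesssim\|P\|_s$. Let $n=m+\frac{3\beta}{p+1}$. Then
$$n-\beta s=\frac{(p-2)\big(\beta(p-3)-(p+1)\big)}{2(p+1)}\ge0.$$
By \eqref{cake}, $\int P^sdx\lesssim M_0+\int\rho^ndx\lesssim\br^{\frac{3\beta}{p+1}}F$. Consequently
$$\|w\|_{3p}^p\lesssim D+\br^\beta F^{\frac{p+1}3}.$$
Now integrate in time and apply Proposition \ref{key}.
\end{proof}

Define
\begin{equation}\label{a}
a(t)=\big(\|w\|_{3p}^p\big)^{\frac2{p-1}}\big(\br^{\beta_0}\big)^{\frac{p-3}{p-1}}.
\end{equation}
The two outer exponents add up to $1$.

\begin{lem}\label{Klem}
Under \eqref{H}, for almost every $t<T$,
$$K(t)+\int_0^tJ\,d\tau\le C_0\exp\Big(C\Theta(t)+C\int_0^ta\,d\tau\Big).$$
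\end{lem}

\begin{proof}
We first recall Hoff's estimate \cite{Hoff}; see \cite[Section 4]{SWZ} for the present class of solutions. Write the momentum equation as $\rho\dot u_i=\partial_j\mathbb S_{ij}$, where $\mathbb S_{ij}=\mu\partial_ju_i+((\lambda+\mu)\dv u-P)\delta_{ij}$. Applying $\partial_t+\dv(u\,\cdot\,)$ gives
$$\rho(\partial_t+u\cdot\nabla)\dot u_i=\partial_j\big((\partial_t+u\cdot\nabla)\mathbb S_{ij}+\mathbb S_{ij}\dv u-\mathbb S_{il}\partial_lu_j\big).$$
Since $(\partial_t+u\cdot\nabla)P=-\gamma P\dv u$, the right side has the form $(L\dot u+\dv B)_i$ with $|B|\lesssim|\nabla u|^2+P|\nabla u|$. Testing with $\dot u$, we get
$$K'+\mu J\lesssim\|\nabla u\|_4^4+\|P\|_4^4,$$
and the initial value of $K$ is controlled by the compatibility condition in \eqref{data}. The continuity equation also gives
$$\frac d{dt}\int P^3dx=-(3\gamma-1)\int P^3\dv u\,dx\lesssim\|\nabla u\|_4^4+\|P\|_4^4.$$
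Let $X=K+\int P^3dx$. By \eqref{CZ}, $\|\nabla u\|_4\lesssim\|\nabla w\|_4+\|P\|_4$. Also $\|P\|_4^4\lesssim\br^\beta X$. Hence
\begin{equation}\label{X}
X'+\mu J\le C\|\nabla w\|_4^4+C\br^\beta X.
\end{equation}

Define $s\in(2,3)$ by $\frac1s=\frac12-\frac1{3p}$. Since $w\in D_0^1$, integration by parts gives
$$\|\nabla w\|_4^4\lesssim\int|w||\nabla w|^2|\nabla^2w|\,dx\le\|w\|_{3p}\|\nabla w\|_4^2\|\nabla^2w\|_s.$$
For this $s$, the exponent in \eqref{interp} is $\vartheta=\frac1p$. Therefore
$$\|\nabla w\|_4^4\lesssim\|w\|_{3p}^2\,\br^{1+\frac1p}K^{1-\frac1p}J^{\frac1p}=(aK)^{1-\frac1p}J^{\frac1p}.$$
By Young's inequality, \eqref{X} becomes $X'+\frac\mu2J\le C(a+\br^\beta)X$. The lemma follows from Gronwall's inequality.
\end{proof}

Since $\beta>1$, we can fix $r\in(3,q]$ so close to $3$ that
\begin{equation}\label{alpha}
\alpha:=\frac{1+\vartheta}{2-\vartheta}\le\frac{1+\beta}2,\qquad\text{where }\vartheta=\frac32-\frac3r\in\Big(\frac12,1\Big].
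\end{equation}
Set $G=\|\rho\dot u\|_2+\|\rho\dot u\|_r$.

\begin{lem}\label{Glem}
One has $\|\nabla w\|_\infty\lesssim G$. For every interval $I\subset[0,T)$,
$$\int_IG\,dt\lesssim\Big(\operatorname*{ess\,sup}_IK+\int_I(K+J)\,dt\Big)^{\frac12}\Big(\int_I\br^\alpha dt\Big)^{1-\frac\vartheta2}.$$
\end{lem}

\begin{proof}
By Sobolev's inequalities and Lemma \ref{elliptic}, $\|\nabla w\|_\infty\lesssim\|\nabla w\|_6+\|\nabla^2w\|_r\lesssim G$. By \eqref{interp},
$$G\lesssim\br^{\frac{1+\vartheta}2}K^{\frac{1-\vartheta}2}(K+J)^{\frac\vartheta2}.$$
The second assertion follows from H\"older's inequality in time.
\end{proof}

\section{Continuation and Proof of Theorem \ref{main}}

In this section and the next, the constants implicit in $\lesssim$ may depend on the solution and on $T$.

Choose $p$ as at the end of Section 2, so that \eqref{H} holds. By \eqref{hyp}, $\Theta$ is bounded on $[0,T)$. Since $a\le\|w\|_{3p}^p+\br^\beta$, Lemma \ref{wlem} shows that $a\in L^1(0,T)$. Lemmas \ref{Klem} and \ref{Glem} then give
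\begin{equation}\label{good}
K\in L^\infty(0,T),\qquad J\in L^1(0,T),\qquad G\in L^1(0,T).
\end{equation}

We conclude by the logarithmic argument of \cite{SWZ}. For $2\le s\le q$, differentiating the continuity equation yields
$$\frac d{dt}\|\nabla\rho\|_s\lesssim\|\nabla u\|_\infty\|\nabla\rho\|_s+\br\,\|\nabla^2u\|_s.$$
By \eqref{CZ}, $\|\nabla^2u\|_s\lesssim\|\rho\dot u\|_s+\br^{\gamma-1}\|\nabla\rho\|_s$. Hence
\begin{equation}\label{grad}
\frac d{dt}\|\nabla\rho\|_s\lesssim\big(\|\nabla u\|_\infty+\br^\gamma\big)\|\nabla\rho\|_s+\br\,\|\rho\dot u\|_s.
\end{equation}

Let $Z=e+\|\nabla\rho\|_r$. Since the mass is conserved and $r>3$, we have $\br\lesssim Z$. Thus $\|\nabla P\|_r\lesssim Z^\gamma$, while $\|P\|_\infty+\|P\|_2\lesssim\br^\gamma$. By \eqref{logest} and Lemma \ref{Glem},
\begin{equation}\label{Lip}
\|\nabla u\|_\infty\le\|\nabla w\|_\infty+\|\nabla v\|_\infty\lesssim G+\br^\gamma\ln Z.
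\end{equation}
Taking $s=r$ in \eqref{grad}, and using $\br\lesssim Z$ in its last term, we find
$$(\ln Z)'\lesssim G+\br^\gamma\ln Z.$$
Both $G$ and $\br^\gamma$ are integrable on $(0,T)$. So $Z$ is bounded on $[0,T)$, and so is $\br$.

Now \eqref{Lip} gives $\nabla u\in L^1(0,T;L^\infty)$, and \eqref{interp} and \eqref{good} give $\rho\dot u\in L^2(0,T;L^2\cap L^6)$. Applying \eqref{grad} with $s=2$ and $s=q$, we see that $\rho$ is bounded in $H^1\cap W^{1,q}$. Finally, testing $Lu=\rho\dot u+\nabla P$ with $u$ gives
$$\|\nabla u\|_2\lesssim\|\rho\dot u\|_{6/5}+\|P\|_2\le\|\rho\|_{3/2}^{1/2}K^{1/2}+\|P\|_2\lesssim1.$$
Thus \eqref{crit} holds, and Theorem \ref{main} is proved.\qed

\section{The Endpoint Rate and Symmetric Solutions}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Take $\beta=\gamma$, and choose $p$ so that \eqref{H} holds with $\beta_0<\gamma$. Below, the constants $C$ in the exponents depend only on $\mu,\lambda,A,\gamma$. By \eqref{loghyp},
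$$\Theta(t)\le\varepsilon\ln\frac T{T-t}+C_0,\qquad0\le t<T.$$
Let $t_j=T(1-2^{-j})$ and $I_j=[t_j,t_{j+1}]$ for $j\ge0$. Then $\Theta(t_{j+1})\le e^{\Theta(t_{j+1})}\lesssim2^{\varepsilon j}$. By Lemma \ref{wlem} and H\"older's inequality,
\begin{equation}\label{dyadic}
\int_{I_j}\|w\|_{3p}^p\,dt\lesssim2^{C\varepsilon j},\qquad\int_{I_j}\br^{\,s}dt\lesssim2^{\varepsilon j-(1-\frac s\gamma)j}\quad(0<s<\gamma).
\end{equation}
Taking $s=\beta_0$ and recalling \eqref{a}, we obtain
$$\int_{I_j}a\,dt\lesssim2^{C\varepsilon j-\delta_1j},\qquad\delta_1=\frac{p-3}{p-1}\Big(1-\frac{\beta_0}\gamma\Big)>0.$$
Hence $a\in L^1(0,T)$ if $\varepsilon$ is small. Lemma \ref{Klem} then gives
$$\operatorname*{ess\,sup}_{I_j}K+\int_{I_j}(K+J)\,dt\lesssim2^{C\varepsilon j}.$$
By Lemma \ref{Glem}, \eqref{alpha}, and \eqref{dyadic} with $s=\alpha$,
$$\int_{I_j}\|\nabla w\|_\infty\,dt\lesssim2^{C\varepsilon j-\delta_2j},\qquad\delta_2=\frac{\gamma-1}{4\gamma}>0.$$
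After decreasing $\varepsilon$ once more, we conclude that $\nabla w\in L^1(0,T;L^\infty)$. The choice of $\varepsilon$ depends only on $\mu,\lambda,A,\gamma$.

In the whole space, $\dv v=P/(\lambda+2\mu)\ge0$. So $\dv u\ge\dv w$, and the continuity equation gives
$$\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\exp\Big(\int_0^T\|\dv w\|_\infty\,d\tau\Big)<\infty.$$
Theorem \ref{main} now shows that the solution is regular at time $T$. The last assertion of the theorem follows because $\limsup_{t\nearrow T}(T-t)\|\rho\|_\infty^\gamma<\varepsilon$ implies \eqref{loghyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
By uniqueness and the invariance of \eqref{CNS} under orthogonal transformations, the solution stays spherically symmetric. Hence $\operatorname{curl}u=0$ and $Lu=(\lambda+2\mu)\Delta u$. For every $p>3$,
$$\mathcal B(u,|u|^{p-2}u)=(\lambda+2\mu)\int\nabla u:\nabla(|u|^{p-2}u)\,dx\ge(\lambda+2\mu)\int|u|^{p-2}|\nabla u|^2dx.$$
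So every $p>3$ is admissible. Since $\beta_0\to1$ as $p\to\infty$, for any $\beta\ge\gamma$ with $\beta>1$ we can arrange \eqref{H} with $\beta_0<\beta$. This was the only use of the condition $\beta\kappa_*>1$. The proofs of Theorems \ref{TypeI}, \ref{main} and \ref{endpoint} therefore apply with $1$ in place of $\kappa_*$.
\end{proof}

\end{document}
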